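# C¹ Whitney extension between Banach spaces without bases or separability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that property (∗) of Jiménez-Sevilla and Sánchez-González is necessary and sufficient for the C¹ Whitney extension theorem between two Banach spaces. Sufficiency answers a question of Johanis and Zajíček. We then prove the extension theorem for maps from any 2-smooth space into any 2-convex space or any $L_1$ space, and for maps from any reflexive space into any absolute Lipschitz retract. No basis, approximation property or separability is assumed, and the Lipschitz constants of the extensions are optimal.

## 1. Introduction

Let $X,Z$ be nonzero real Banach spaces. A *Whitney jet* on a nonempty closed set $A\subset X$ is a pair $(f,D)$, with $f:A\to Z$ and $D:A\to\mathcal L(X,Z)$ continuous, such that for all $a\in A$ and $\varepsilon>0$ the map $f-D(a)$ is $\varepsilon$-Lipschitz on a relative neighbourhood of $a$. This is the "mean value condition" of [JS]. An *extension of the jet* is a map $F\in C^1(X,Z)$ with $F=f$ and $F'=D$ on $A$.

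Consider the following properties of the pair $(X,Z)$.

- **(W)** For every Whitney jet $(f,D)$, the map $f$ has a $C^1$ extension to $X$.
- **(E)** For some $C$, every 1-Lipschitz map from a subset of $X$ to $Z$ has a $C$-Lipschitz extension to $X$.
- **(A)** For some $C$, every 1-Lipschitz map $X\to Z$ is a uniform limit of $C$-Lipschitz $C^1$ maps.
- **(∗)** For some $C_0\ge1$, every 1-Lipschitz map from a subset of $X$ to $Z$ is a uniform limit, on that subset, of $C_0$-Lipschitz $C^1$ maps $X\to Z$.

A space is *2-smooth* (*2-convex*) if it has an equivalent norm with modulus of smoothness (convexity) of power type 2.

### Previous results

The main theorems of Jiménez-Sevilla and Sánchez-González [JS] state that (∗) implies (W), with $\operatorname{Lip}F\le(1+C_0)(\sup\|D\|+\operatorname{Lip}f)$. Johanis and Zajíček [JZ] found an essential flaw in the proof. They proved (W) under (E) and (A), which they call "(probably) slightly stronger" assumptions, and left open whether the theorems of [JS] hold.

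The pairs with (A) listed in [JZ] are the following. They come mainly from work of Fry, Hájek and Johanis; see [HJ].

- $Z$ is arbitrary, and $X$ is finite-dimensional, is $c_0(\Gamma)$, or has an unconditional Schauder basis and a Lipschitz $C^1$ bump.
- $X$ has a bi-Lipschitz embedding into $c_0(\Gamma)$ with $C^1$ coordinates (for example, $X^*$ is separable), and $X$ or $Z$ is an absolute Lipschitz retract.
- $X$ is superreflexive and $Z$ is finite-dimensional. For $Z=\mathbb R$, Johanis obtained this with no loss in the Lipschitz constant.

Wang [Wa] recently proved (W) for pairs of Hilbert spaces of arbitrary density, with extensions analytic off $A$. His main first-order approximation theorems assume a separating polynomial and an unconditional decomposition. Scalar (A) for weakly compactly generated spaces with a smooth norm is claimed in the preprint [FK]. That claim is not among the established cases listed in [JZ], and we do not use it.

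Property (E) is known much more widely than (A). It holds when $Z$ is an absolute Lipschitz retract, and when $X$ is 2-smooth and $Z$ is 2-convex [B, NPSS]. Naor [N] recently proved it for $(\ell_2,L_1)$; see also [O].

### New results

**Theorem 1.** *For all Banach spaces $X,Z$,*
$$\text{(W)}\iff(\ast)\iff\text{(E) and (A)}.$$
*If these hold, then for every $\varepsilon>0$ every Whitney jet has an extension $F$ with*
$$\operatorname{Lip}F\le\max\{\sup\nolimits_A\|D\|,\;C_0\operatorname{Lip}f\}+\varepsilon ,$$
*where the right side may be infinite.*

This answers the question of [JZ], improves the constant of [JS], and gives the converse with no quantitative hypothesis. The next two theorems supply new pairs.

**Theorem 2.** *Assume one of the following.*

- *(a) $X$ is 2-smooth, and $Z$ is 2-convex or is $L_1(\nu)$ for some measure $\nu$.*
- *(b) $X$ is reflexive, and $Z$ is an absolute Lipschitz retract.*
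- *(c) $X$ is reflexive, and $X$ or $Z$ is complemented in a space with an unconditional finite-dimensional decomposition, indexed by a set of any cardinality.*

*Then for every Lipschitz $f:X\to Z$ and $\varepsilon>0$ there is $g\in C^1(X,Z)$ with $\|f-g\|_\infty\le\varepsilon$ and $\operatorname{Lip}g\le\operatorname{Lip}f+\varepsilon$, in the given norms.*

**Theorem 3.** *Property (W) holds in cases (a) and (b). In case (c) it holds if and only if (E) does. Whenever it holds in these cases, every Whitney jet has an extension, and*
$$\inf\{\operatorname{Lip}F: F\text{ extends }(f,D)\}=\max\Big\{\sup_A\|D\|,\ \inf\{\operatorname{Lip}h:\ h:X\to Z,\ h|_A=f\}\Big\}.$$

For example, (a) applies to every closed subspace $X$ of $L_p$ or of the Schatten class $S_p$, and every closed subspace $Z$ of $L_q$ or $S_q$, when $1<q\le2\le p<\infty$. Both spaces may fail the approximation property.

For real functions on any reflexive space, (b) gives $\operatorname{Lip}F\le\max\{\sup\|D\|,\operatorname{Lip}f\}+\varepsilon$. The $\varepsilon$ cannot be removed: take $A=\{0,1\}\subset\mathbb R$, $f(t)=t$ and $D=0$.

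There are two main new tools. Theorem 7 says that approximation constants on reflexive spaces improve themselves, which permits transfinite induction without accumulating constants. Theorem 10 is a local form of Ball's extension theorem, which takes the place of a basis. We do not decide whether (E) implies (W) for every reflexive $X$ and every $Z$.

## 2. Quoted facts

**(F1)** [JZ] If $(X,Z)$ has (E) and (A), every Whitney jet has an extension. Property (A) is equivalent to the same property for maps on the open unit ball of $X$.

**(F2)** [DGZ, Ch. VII] A reflexive space has an equivalent norm that is locally uniformly rotund (LUR) and $C^1$ away from $0$.

**(F3)** [DGZ, Ch. VI] If $X$ is reflexive and nonseparable, there are a limit ordinal $\mu$ and norm-one projections $(P_\alpha)_{\alpha\le\mu}$ such that $P_\mu=\mathrm{id}$, each map $\alpha\mapsto P_\alpha x$ is norm continuous, and $\operatorname{dens}P_\alpha X<\operatorname{dens}X$ for $\alpha<\mu$.

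**(F4)** [P, B] Spaces that are 2-smooth or 2-convex are reflexive. If $X$ is 2-smooth, there is $T$ such that all finite martingale difference sequences in $X$ satisfy
$$\mathbb E\Big\|\sum d_t\Big\|^2\le T\sum\mathbb E\|d_t\|^2. \tag{1}$$
If $Z$ is 2-convex, then for some equivalent norm and some $\kappa>0$, all finitely valued random vectors $Y$ in $Z$ satisfy
$$\kappa\,\mathbb E\|Y-\mathbb EY\|^2\le\mathbb E\|Y\|^2-\|\mathbb EY\|^2. \tag{2}$$

**(F5)** [B, NPSS] If $X$ is 2-smooth and $Z$ is 2-convex, then $(X,Z)$ has (E).

We also use two elementary facts. A map $F$ on $X$ is $L$-Lipschitz if its pointwise Lipschitz constant $\limsup_{y\to x}\|F(y)-F(x)\|/\|y-x\|$ is at most $L$ everywhere. A Lipschitz map on a closed ball extends, by radial retraction, to a Lipschitz map on the whole space with the same range.

## 3. Proof of Theorem 1

**Lemma 4.** *Let $S\subset X$ be closed and nonempty, $d=\operatorname{dist}(\cdot,S)$, $C\ge1$, and let $f:S\to Z$ be 1-Lipschitz. For $k\in\mathbb Z$ let $g_k:\{d<2^{k+2}\}\to Z$ be locally $C$-Lipschitz, with $\|g_k-f\|\le C2^k$ on $S$. Put $F=f$ on $S$ and*
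$$F=(2-2^{-k}d)\,g_k+(2^{-k}d-1)\,g_{k+1}\quad\text{on }\{2^k\le d\le2^{k+1}\}.$$
*Then $F$ is $12C$-Lipschitz.*

*Proof.* The formulas agree on overlaps. If $2^k\le d(x)\le2^{k+1}$, choose $s\in S$ with $\|x-s\|<2d(x)$. The segment $[s,x]$ lies in $\{d<2^{k+2}\}$, so
$$\|g_k(x)-f(s)\|\le5C2^k,\qquad\|g_{k+1}(x)-f(s)\|\le6C2^k.$$
Hence the pointwise Lipschitz constant of $F$ at $x$ is at most $C+11C$. For $y\in S$ we also get
$$\|F(x)-f(y)\|\le6Cd(x)+\|s-y\|\le9C\|x-y\|,$$
which gives the bound at points of $S$. ∎

Lipschitz maps extend to closures, so Lemma 4 shows that (∗) implies (E). Clearly (∗) implies (A), and (E) and (A) together imply (∗). By (F1) they also imply (W).

### (W) implies (E) and (A)

Let $U$ be the open unit ball of $X$.

*Claim.* There is $C\ge1$ such that every 1-Lipschitz map from a uniformly discrete subset of $U$ to $Z$ has a $C^1$ extension to $X$ that is $C$-Lipschitz on $U$.

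Suppose not, and take counterexamples $f_n:N_n\to Z$ for $C=n^2$. After subtracting constants, $\|f_n\|\le2$. Fix a unit vector $e$ and put $r_n=2^{-n}/10$ and $A_n=2^{-n}e+r_nN_n$. On the closed set $A=\{0\}\cup\bigcup_n A_n$ define
$$f(0)=0,\qquad f(2^{-n}e+r_ny)=\frac{r_n}{n}f_n(y)\quad(y\in N_n).$$
The distance from $A_n$ to $\{0\}\cup\bigcup_{m>n}A_m$ is at least $3r_n$, and the values of $f$ on these two sets differ by at most $3r_n/n$. So $f$ is $1/n$-Lipschitz on $\{0\}\cup\bigcup_{m\ge n}A_m$. All nonzero points of $A$ are isolated, so $(f,0)$ is a Whitney jet.

By (W), $f$ has a $C^1$ extension $F$, which is $K$-Lipschitz near $0$ for some $K$. For large $n$, the map $y\mapsto(n/r_n)F(2^{-n}e+r_ny)$ extends $f_n$ and is $nK$-Lipschitz on $U$. This is a contradiction once $n\ge K$, and the claim follows.

Applying the claim to fine nets of $U$ gives (A), by (F1). By scaling, the claim holds for every open ball.

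Now let $f:A\to Z$ be 1-Lipschitz, with $A$ closed and $a\in A$. Let $N\ni a$ be a maximal $\varepsilon$-separated subset of $A$. Use the claim to extend $f|_{N\cap B(a,2^{k+2})}$ to a $C$-Lipschitz map $g_k$ on $B(a,2^{k+2})$. Lemma 4 with $S=\{a\}$ gives a $12C$-Lipschitz map on $X$ that equals $f$ on $N$, and so is within $13C\varepsilon$ of $f$ on $A$. Since $\varepsilon$ is arbitrary, Lemma 4 with $S=A$ gives (E).

### The Lipschitz constant

The estimate in Theorem 1 is a special case of the following.

**Proposition 5.** *Assume (∗). Let $(f,D)$ be a Whitney jet on $A$ with $\|D\|\le L$. Suppose that $f$ is a uniform limit on $A$ of $L$-Lipschitz $C^1$ maps $X\to Z$. Then for every $\varepsilon>0$ the jet has an $(L+\varepsilon)$-Lipschitz extension.*

*Proof.* Fix $\eta\in(0,1)$. The letter $c$ denotes constants depending only on $C_0$ and $L$. Let $F_0$ extend the jet, and put $U=\{\|F_0'\|<L+\eta\}\supset A$. We may assume $U\ne X$.

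*Smooth distances.* Let $d=\operatorname{dist}(\cdot,A)$. Property (∗) passes to scalar functions, because lines in $Z$ are 1-complemented. So there are $C_0$-Lipschitz $C^1$ functions $d_k$ with $|d_k-d|\le2^k$. Take a smooth $\sigma:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$, and put
$$a=\sum_{k\in\mathbb Z}2^k\sigma(2^{-k}d_k).$$
The $k$th term is $0$ where $d\le2^k$ and is $2^k$ where $d\ge2^{k+2}$. Hence $d/4\le a\le2d$, and off $A$ the function $a$ is $C^1$ with $\|a'\|\le c$. Construct $b$ in the same way from $\operatorname{dist}(\cdot,X\setminus U)$.

*A map off $A$.* Since $\int_0^1 ds/s$ diverges, there are $r_k\downarrow0$ and $C^1$ functions $\chi_k:[0,\infty)\to[0,1]$, for $k\ge1$, with
$$\chi_k=1\text{ on }[0,r_{k+1}],\qquad\chi_k=0\text{ on }[r_k,\infty),\qquad s|\chi_k'(s)|\le\eta .$$
We take $r_1=1/8$. Choose $L$-Lipschitz $C^1$ maps $g_k$ with $\|g_k-f\|\le r_{k+1}$ on $A$. On $X\setminus A$ define the locally finite sum
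$$h=g_1+\sum_{k\ge1}\chi_k(a)(g_{k+1}-g_k).$$
Where $a\ge r_1$, we have $h=g_1$. Where $r_{k+1}\le a\le r_k$, the map $h$ is a convex combination of $g_k$ and $g_{k+1}$, and $\|g_{k+1}-g_k\|\le2r_{k+1}+2Ld\le ca$. Therefore
$$\|h'\|\le L+c\eta,\qquad\|h(x)-f(y)\|\le a(x)+L\|x-y\|\quad(y\in A).$$

*Gluing.* Put $\theta=\chi_1(a/b)$ on $U$ and $\theta=0$ elsewhere. This function is $1$ near $A$ and $0$ near $X\setminus U$, and it is $C^1$. So $F=\theta F_0+(1-\theta)h$ extends the jet.

Suppose $x\notin A$ and $\theta(x)>0$. Then $a(x)<b(x)/8$, so $\|\theta'(x)\|\le c\eta/a(x)$ and $d(x)<\operatorname{dist}(x,X\setminus U)$. Segments from $x$ to almost nearest points of $A$ thus lie in $U$, which gives $\|F_0(x)-h(x)\|\le ca(x)$. Where $\theta=0$ we also have $\theta'=0$. Hence $\|F'\|\le L+c\eta$ everywhere. ∎

## 4. Self-improvement on reflexive spaces

From now on $X$ is reflexive, and $|\cdot|\ge\|\cdot\|$ is a norm as in (F2). The first lemma is essentially known; the use of the LUR norm follows an idea of Vanderwerff.

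**Lemma 6.** *Given an open cover of $X$ and $\eta>0$, there are a locally finite $C^1$ partition of unity $(\psi_i)$, with closed supports subordinate to the cover, and numbers $\delta_i\in(0,\eta]$ with the following property. Let $f:X\to Z$ be any map. If each $g_i$ is $C^1$ and within $\delta_i$ of $f$ near $\operatorname{supp}\psi_i$, then $g=\sum\psi_ig_i$ satisfies*
$$\|g-f\|\le\eta,\qquad\Big\|g'-\sum\psi_ig_i'\Big\|\le\eta\qquad\text{on }X.$$

*Proof.* First, the $|\cdot|$-distance $d_K$ to a nonempty closed convex set $K$ is $C^1$ off $K$. Indeed, let $y\in K$ be nearest to $x\notin K$, let $x_n\to x$, and let $\phi_n\in\partial d_K(x_n)$. Then $|\phi_n|\le1$ and $\phi_n(x_n-y)\ge d_K(x_n)\to|x-y|$. By Šmulyan's lemma, $\phi_n$ converges in norm to the derivative of $|\cdot|$ at $x-y$. So $\partial d_K$ is single-valued and continuous off $K$.

Next let $O$ be open, and put $K_r=\overline{\operatorname{conv}}(\{|y|\le r\}\setminus O)$. Then
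$$O=\bigcup_{r\in\mathbb Q_+}\big(\{|y|<r\}\setminus K_r\big).$$
To see this, let $0\ne x\in O$ and let $\phi$ be a norming functional for $x$. By the LUR property, $\{y:|y|\le|x|+\delta,\ \phi(y)>|x|-\delta\}\subset O$ for some $\delta>0$. Thus $x\notin K_r$ when $|x|<r<|x|+\delta$. The case $x=0$ and the reverse inclusion are clear.

Let $\theta:\mathbb R\to[0,1]$ be $C^1$, Lipschitz, and positive exactly on $(0,\infty)$. Sum the functions $\theta(r^2-|x|^2)\,\theta(d_{K_r}(x))$ with small positive weights, omitting the second factor if $K_r=\emptyset$. This gives a Lipschitz $C^1$ function $u_O\ge0$ with $\{u_O>0\}=O$. We normalize it to be 1-Lipschitz.

By Stone's theorem, the cover has an open refinement $\bigcup_n\mathcal O_n$ with each $\mathcal O_n$ discrete. Enumerate $\mathbb N^2$ as $(n_m,k_m)_{m\ge1}$, and take $\sigma$ as in Proposition 5. For $O\in\mathcal O_{n_m}$ put
$$b_{m,O}=\sigma(k_mu_O),\qquad b_m=\sum_{O}b_{m,O},\qquad\psi_{m,O}=b_{m,O}\prod_{l<m}(1-b_l).$$
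Near each point some $b_m$ equals $1$. So these Lipschitz $C^1$ functions form a locally finite partition of unity, and $\operatorname{supp}\psi_{m,O}\subset O$.

Put $\delta_{m,O}=\eta2^{-m}/(1+\operatorname{Lip}\psi_{m,O})$. Since $\sum\psi_i'=0$, we have $g'-\sum\psi_ig_i'=\sum\psi_i'\otimes(g_i-f)$. At any point, at most one term for each $m$ is nonzero. The estimates follow. ∎

Call a map *elementary* if it is $C^1$ and maps some neighbourhood of each point into a finite-dimensional subspace. Its derivatives then have finite rank.

Let $\mathcal S_C=\mathcal S_C(X,Z)$ be the set of maps $f:X\to Z$ such that for every $\varepsilon>0$ there is an elementary $g$ with $\|f-g\|_\infty\le\varepsilon$ and $\|g'\|_\infty\le C+\varepsilon$. This set is closed under uniform limits. Put $\mathcal S=\bigcup_C\mathcal S_C$; this class does not change under equivalent renormings. Lemma 6 gives a locality principle.

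**(L)** If each point has an open neighbourhood on which $f$ admits the approximations defining $\mathcal S_C$, then $f\in\mathcal S_C$.

Let $\rho$ be a smooth compactly supported probability density on a finite-dimensional subspace $E$, and write $g*\rho(x)=\int_Eg(x-e)\rho(e)\,de$. Writing $g=f+(g-f)$ and differentiating the kernel gives
$$\|(g*\rho)'(x)|_E\|\le\operatorname{Lip}f+c_\rho\|g-f\|_\infty . \tag{3}$$
If $g$ is elementary and Lipschitz, then so is $g*\rho$, by compactness of $\operatorname{supp}\rho$.

**Theorem 7.** *If $X$ is reflexive and $f\in\mathcal S(X,Z)$, then $f\in\mathcal S_{\operatorname{Lip}f}(X,Z)$.*

The proof is in the spirit of James's characterization of reflexivity and Pták's combinatorial lemma.

*Proof.* Let $f\in\mathcal S_C$ and $L=\operatorname{Lip}f$. Fix $\tau\in(0,1)$ and put $\delta=\tau/(C+1)$. Call a subset $B$ of the closed unit ball $B_X$ *tame* if for every $\varepsilon>0$ there is an elementary $g$ with
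$$\|g-f\|_\infty\le\varepsilon,\qquad\|g'\|_\infty\le C+\varepsilon, \tag{4}$$
$$\|g'(x)v\|\le L+2\tau+\varepsilon\qquad(x\in X,\ v\in B). \tag{5}$$
The empty set is tame. Since $\tau$ is arbitrary, it suffices to prove that $B_X$ is tame.

If $B$ is tame and $E\subset X$ is finite-dimensional, we can also require
$$\|g'(x)|_E\|\le L+\varepsilon\qquad(x\in X). \tag{6}$$
Indeed, first choose $\rho$ on $E$ with $\|f*\rho-f\|_\infty\le\varepsilon/2$. Then take $g$ satisfying (4) and (5) with a much smaller error, and replace it by $g*\rho$. Averaging preserves the derivative bounds, and (3) gives (6).

*Claim.* Let $B\subset B_X$ be weakly closed and let $E$ be finite-dimensional. If every weakly closed $B'\subset B$ with $\operatorname{dist}(B',B_E)\ge\delta$ is tame, then $B$ is tame.

Fix $0<\varepsilon<\tau$. We construct elementary maps $g_1,g_2,\dots$ satisfying (4) and (6), such that for each $x\in X$ and $v\in B$,
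$$\|g_n'(x)v\|>L+2\tau+\varepsilon\quad\text{for at most one }n. \tag{7}$$
Given $g_j$ for $j<n$, define for $y\in X$
$$B_y=\{v\in B:\|g_j'(y)v\|\ge L+2\tau\text{ for some }j<n\},$$
$$U_y=\{x:\|g_j'(x)-g_j'(y)\|<\varepsilon\text{ for all }j<n\}.$$
The set $B_y$ is weakly closed because the operators $g_j'(y)$ have finite rank. For $v\in B_y$ and $e\in B_E$, (4) and (6) give $(C+1)\|v-e\|\ge2\tau-\varepsilon\ge\tau$. Hence $B_y$ is tame.

Apply Lemma 6 to the cover $(U_y)$ with $\eta=\varepsilon/2$, say with $\operatorname{supp}\psi_i\subset U_{y_i}$. Choose elementary maps $h_i$ satisfying (4)–(6) for the set $B_{y_i}$ with error $\delta_i$. Then $g_n=\sum\psi_ih_i$ is elementary and satisfies (4) and (6).

Suppose $v\in B$ and $\|g_j'(x)v\|>L+2\tau+\varepsilon$ for some $j<n$. Then $v\in B_{y_i}$ whenever $\psi_i(x)>0$, so $\|g_n'(x)v\|\le L+2\tau+\varepsilon$. This gives (7).

The average $g$ of $g_1,\dots,g_N$ satisfies (4). By (7), $\|g'(x)v\|\le L+2\tau+\varepsilon+(C+1)/N$ for all $x\in X$ and $v\in B$. This proves the claim.

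Now suppose that $B_0=B_X$ is not tame. Given a weakly closed set $B_k$ that is not tame, pick $v_k\in B_k$ and put $E_k=\operatorname{span}\{v_0,\dots,v_k\}$. The claim gives a weakly closed $B_{k+1}\subset B_k$ that is not tame and has distance at least $\delta$ from $B_{E_k}$.

By reflexivity, $(v_k)$ has a weak cluster point $v$, which lies in every $B_k$. So $v$ has distance at least $\delta$ from $\operatorname{conv}\{v_k:k\ge0\}$. This contradicts Mazur's theorem. ∎

**Corollary 8.** *Let $X$ be reflexive.*

- **(S1)** *A uniform limit of members of $\mathcal S$ with uniformly bounded Lipschitz constants belongs to $\mathcal S$.*
- **(S2)** *If $f_j\in\mathcal S(X,Y_j)$ for $j\le n$ and $G:\prod Y_j\to Z$ is Lipschitz, then $G(f_1,\dots,f_n)\in\mathcal S$.*
- **(S3)** *A Lipschitz map that agrees near each point with some member of $\mathcal S$ belongs to $\mathcal S$.*

*Proof.* (S1) is immediate from Theorem 7.

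(S2) The tuple $(f_1,\dots,f_n)$ belongs to $\mathcal S$. It therefore suffices to show that $G\circ g\in\mathcal S_{\operatorname{Lip}G\cdot\operatorname{Lip}g}$ when $g$ is elementary and Lipschitz. Locally, $g$ has values in a finite-dimensional space $E$. On $E$, approximate $G$ by a map $G_0$ that is constant on the cells of a grid. Then $G_0*\rho$ is elementary. Choose first $\rho$ with small support and then a fine grid. By (3), $G_0*\rho$ is within $\varepsilon$ of $G|_E$ and is $(\operatorname{Lip}G+\varepsilon)$-Lipschitz. Compose with $g$ and apply (L).

(S3) Suppose that $f=h\in\mathcal S$ on $B(x_0,r)$. Take a $C^1$ function $\theta:X\to[0,1]$ supported in this ball, equal to $1$ near $x_0$, with $\operatorname{Lip}\theta\le c/r$, where $c$ depends only on $X$. The map
$$f(x_0)+\theta\,(f-f(x_0))=f(x_0)+\theta\,(h-f(x_0))$$
belongs to $\mathcal S$, as one sees by replacing $h$ with its elementary approximants. Its Lipschitz constant is at most $C=(1+c)\operatorname{Lip}f$, so it belongs to $\mathcal S_C$ by Theorem 7. It equals $f$ near $x_0$, and $C$ does not depend on $x_0$. Apply (L). ∎

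By Theorem 7, to prove Theorem 2 **it suffices to show that every Lipschitz map $X\to Z$ belongs to $\mathcal S$.**

## 5. Cases (b) and (c) of Theorem 2

In $\ell_\infty(\Gamma)$, lattice operations are taken coordinatewise, and scalars denote constant vectors. The next lemma adapts a device used by Talagrand and Haydon for smooth renormings.

**Lemma 9.** *Let $\beta$ be an ordinal, and let $v_\alpha\in\mathcal S(X,\ell_\infty(\Gamma))$ be $C$-Lipschitz for all $\alpha\le\beta$. Suppose that $\alpha\mapsto v_\alpha(x)$ is norm continuous for every $x$. Then $\sup_{\alpha\le\beta}v_\alpha$ and $\inf_{\alpha\le\beta}v_\alpha$ belong to $\mathcal S$.*

*Proof.* It suffices to treat $v=\sup v_\alpha$. Put $v_{\beta+1}=v_\beta-1$. For $0<\eta<1$ let
$$w_\alpha=v_\alpha+\eta\min\{|v_\alpha-v_{\alpha+1}|,1\},\qquad w=\sup_{\alpha\le\beta}w_\alpha .$$
These maps are $3C$-Lipschitz, $w_\alpha\in\mathcal S$ by (S2), and $v\le w\le v+\eta$. By (S1)–(S3), it is enough to prove that $w$ is locally the maximum of finitely many $w_\alpha$.

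Fix $x$. The functions $\alpha\mapsto v_\alpha(x)(\gamma)$, for $\gamma\in\Gamma$, are uniformly bounded and equicontinuous. So their closure $\mathcal K$ in $C[0,\beta+1]$ is compact. On $\mathcal K$ consider the continuous function
$$a\mapsto\sup_{\alpha\le\beta}\big(a(\alpha)+\eta\min\{|a(\alpha)-a(\alpha+1)|,1\}\big)-\max a .$$
It is strictly positive: consider the largest $\alpha$ at which $a$ attains its maximum, which is at most $\beta$. By compactness, $w(x)\ge v(x)+2\delta$ for some $\delta>0$.

The set $J=\{\alpha\le\beta:\|v_\alpha(x)-v_{\alpha+1}(x)\|\ge\delta\}$ is finite. Otherwise it would contain a strictly increasing sequence, contradicting continuity at the supremum of that sequence. For $\alpha\notin J$ we have $w_\alpha(x)\le w(x)-\delta$. By the uniform Lipschitz bound, there is a neighbourhood of $x$ on which $w_\alpha\le w-\delta/2$ for all $\alpha\notin J$. On that neighbourhood $w=\max_{\alpha\in J}w_\alpha$. ∎

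**Proof of (b).** The space $Z$ is a Lipschitz retract of some $\ell_\infty(\Gamma)$. By (S2) we may assume $Z=\ell_\infty(\Gamma)$. Let $f$ be 1-Lipschitz. We use induction on $\operatorname{dens}X$.

There are a limit ordinal $\mu$ and 1-Lipschitz affine maps $P_\alpha:X\to X$, for $\alpha<\mu$, such that for every $x$
$$\alpha\mapsto P_\alpha x\text{ is continuous},\qquad\inf_\alpha|x-P_\alpha x|=0,$$
and such that every $f\circ P_\alpha$ belongs to $\mathcal S$. If $X$ is separable, take $\mu=\omega$ and constant maps whose values form a dense sequence. Otherwise use (F3) and the induction hypothesis for $P_\alpha X$.

The function $d_\alpha(x)=|x-P_\alpha x|$ belongs to $\mathcal S(X,\mathbb R)$, since it is approximated by $(d_\alpha^2+t^2)^{1/2}$. As in the Katětov–Tong insertion argument, fix $\varepsilon>0$ and put
$$l_\alpha=f\circ P_\alpha-d_\alpha+\varepsilon,\qquad u_\alpha=\inf_{\gamma\le\alpha}(f\circ P_\gamma+d_\gamma),\qquad g=\sup_{\alpha<\mu}\min\{l_\alpha,u_\alpha\}.$$
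We have $l_\alpha\le f+\varepsilon$ and $u_\alpha\ge f$. All these maps have Lipschitz constants bounded independently of $\alpha$ and $\varepsilon$. Both $l_\alpha(x)$ and $u_\alpha(x)$ are norm continuous in $\alpha$. By (S2) and Lemma 9, $l_\alpha$ and $u_\alpha$ belong to $\mathcal S$.

The open sets $\{d_\beta<\varepsilon/2\}$ cover $X$. On such a set $l_\beta\ge u_\beta$. So the $\beta$th term in the definition of $g$ is $u_\beta$, which dominates $f$ and all later terms. Hence on this set
$$f\le g\le f+\varepsilon,\qquad g=\sup_{\alpha\le\beta}\min\{l_\alpha,u_\alpha\}.$$
Lemma 9 and (S3) give $g\in\mathcal S$. Then (S1) gives $f\in\mathcal S$. ∎

In particular, every Lipschitz map from $X$ into a finite-dimensional space belongs to $\mathcal S$.

**Proof of (c).** Let $Y=\bigoplus_{\gamma\in\Gamma}Y_\gamma$ be an unconditional finite-dimensional decomposition. It suffices to show that every Lipschitz $f:X\to Y$ belongs to $\mathcal S$. Indeed, in both cases of (c), every Lipschitz map $X\to Z$ factors through $Y$ by Lipschitz maps, so (S2) applies.

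Renorm $Y$ so that $\|\sum t_\gamma y_\gamma\|\le\sup|t_\gamma|\,\|y\|$. We use induction on the cardinality of $\Gamma$; the finite case follows from (b). Identify an infinite $\Gamma$ with an initial ordinal.

We use a truncation going back to Moulis [M]. Put
$$R_\alpha y=\sum_{\gamma\ge\alpha}y_\gamma,\qquad\chi(t)=\min\{1,(2-t)_+\},\qquad\Theta(y)=\sum_\gamma\chi(\|R_\gamma y\|)\,y_\gamma .$$
Let $\alpha(y)$ be the least $\alpha$ with $\|R_\alpha y\|\le2$. The terms with $\gamma<\alpha(y)$ vanish, so $\|\Theta(y)\|\le2$. If $\alpha(y)\le\alpha(z)$, then
$$\Theta(y)-\Theta(z)=\sum_\gamma\chi(\|R_\gamma z\|)(y_\gamma-z_\gamma)+\sum_{\gamma\ge\alpha(y)}\big(\chi(\|R_\gamma y\|)-\chi(\|R_\gamma z\|)\big)y_\gamma ,$$
which has norm at most $3\|y-z\|$.

The map $\mathrm{id}-\Theta$ sends the open set $\{\|R_\beta y\|<1\}$ into $\bigoplus_{\gamma<\beta}Y_\gamma$, and these open sets cover $Y$. By the induction hypothesis and (S3), $f-\varepsilon\Theta(f/\varepsilon)\in\mathcal S$. Let $\varepsilon\to0$ and apply (S1). ∎

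## 6. A local form of Ball's theorem

**Theorem 10.** *Let $X$ satisfy (1), and let $Z$ be reflexive and satisfy (2). Put $K^2=(2+18/\kappa)(18+256T)$. Let $h:X\to Z$ be any map with*
$$\|h(x)-h(y)\|\le\max\{1,\|x-y\|\}\qquad(x,y\in X).$$
*Then there is a $K$-Lipschitz map $g:X\to Z$ such that*
$$g(x)\in\overline{\operatorname{conv}}\{h(y):\|y-x\|\le1\}\qquad(x\in X).$$

The reduction to reversible Markov chains follows Ball [B]. The forward–backward martingale decomposition is that of Lyons and Zheng, as used in [NPSS]. We obtain locality by adding an "anchor" that follows the chain.

*Proof.* **Reduction.** The prescribed convex sets are weakly compact. By Tychonoff's theorem and weak lower semicontinuity of the norm, it suffices to construct $g$ on each finite $V\subset X$, with
$$g(x)\in\mathcal C_x:=\operatorname{conv}\{h(y):y\in V,\ \|y-x\|\le1\}.$$
By the minimax theorem, it suffices to find, for each symmetric probability vector $(w_{xy})$ on $V\times V$, some $g\in\prod_x\mathcal C_x$ with
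$$\sum w_{xy}\|g(x)-g(y)\|^2\le K^2\mathcal E,\qquad\text{where }\mathcal E=\sum w_{xy}\|x-y\|^2. \tag{8}$$
By compactness of $\prod_x\mathcal C_x$, we may assume that all $w_{xy}>0$. Put $\pi_x=\sum_yw_{xy}$ and $q(x,y)=w_{xy}/\pi_x$.

Define a Markov chain $(\xi_t,\zeta_t)$ on $\{(x,c)\in V^2:\|x-c\|\le1\}$ as follows. The first coordinate moves according to $q$. The anchor is
$$\zeta_{t+1}=\begin{cases}\zeta_t&\text{if }\|\xi_{t+1}-\zeta_t\|\le1,\\ \xi_{t+1}&\text{otherwise.}\end{cases}$$
Start this finite chain in a stationary distribution. Its first marginal is $\pi$, the unique stationary distribution of $q$. Thus $(\xi_t)$ is stationary and reversible, and $\mathcal E=\mathbb E\|\xi_1-\xi_0\|^2$. Put
$$p=\mathbb P(\zeta_1\ne\zeta_0),\qquad J=\mathbb E\|\zeta_1-\zeta_0\|^2 .$$
When the anchor moves, $1<\|\zeta_1-\zeta_0\|\le1+\|\xi_1-\xi_0\|$. Hence $J\le2p+2\mathcal E$.

**Step 1: $J\le(18+256T)\mathcal E$.** Put $a(x)=\sum_yq(x,y)(y-x)$, so that $\mathbb E\|a(\xi_0)\|^2\le\mathcal E$. Fix $n$ and consider the martingale
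$$M_t=\sum_{r=1}^t\big(\xi_r-\xi_{r-1}-a(\xi_{r-1})\big),\qquad0\le t\le n.$$
Its increments have second moment at most $4\mathcal E$. Define $M^*$ in the same way from the reversed chain $(\xi_{n-t})$. It has the same law as $M$. For $s<t$,
$$2(\xi_t-\xi_s)=(M_t-M_s)-(M^*_{n-s}-M^*_{n-t})+a(\xi_s)-a(\xi_t). \tag{9}$$

Consider the intervals $(s,t]$ between consecutive times in $\{1,\dots,n\}$ at which the anchor moves. Their expected number is at least $np-1$. For each of them $\|\xi_t-\xi_s\|>1$, so one of the four terms on the right of (9) has norm greater than $1/2$.

Each time is an endpoint of at most two such intervals. By Chebyshev's inequality, the last two terms of (9) account for at most $8n\mathcal E$ intervals in expectation.

For the first term we use the standard stopping-time count of martingale jumps. Let $\sigma_0=0$. Let $\sigma_{k+1}$ be the first $t>\sigma_k$ with $\|M_t-M_{\sigma_k}\|>1/4$, or $n$ if there is none. Every interval $(s,t]$ with $\|M_t-M_s\|>1/2$ contains some $\sigma_{k+1}$ with $\|M_{\sigma_{k+1}}-M_{\sigma_k}\|>1/4$. Apply (1), for each $k$, to the differences $\mathbf 1_{\{\sigma_k<r\le\sigma_{k+1}\}}(M_r-M_{r-1})$. The expected number of our intervals of this kind is then at most
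$$16\sum_k\mathbb E\|M_{\sigma_{k+1}}-M_{\sigma_k}\|^2\le16T\sum_{r=1}^n\mathbb E\|M_r-M_{r-1}\|^2\le64Tn\mathcal E.$$
The count is pathwise and valid for any family of disjoint intervals, so the same bound holds for $M^*$. Thus $np-1\le(8+128T)n\mathcal E$. Letting $n\to\infty$ completes Step 1.

**Step 2: the selection.** Define
$$g(x)=\mathbb E[h(\zeta_0)\mid\xi_0=x]\in\mathcal C_x,\qquad Qg(x)=\sum_yq(x,y)g(y),\qquad b=g-Qg.$$
Given $\xi_0$, the variables $\zeta_0$ and $\xi_1$ are independent. Together with reversibility, this gives
$$\mathbb E[h(\zeta_0)\mid\xi_1]=\mathbb E[g(\xi_0)\mid\xi_1]=Qg(\xi_1).$$
Therefore $b(\xi_1)=\mathbb E[h(\zeta_1)-h(\zeta_0)\mid\xi_1]$.

Put $\Delta=\|h(\zeta_1)-h(\zeta_0)\|$. The quantity $\|\zeta_1-\zeta_0\|$ is either $0$ or greater than $1$, so $\Delta\le\|\zeta_1-\zeta_0\|\le\|\zeta_1-\zeta_0\|^2$. Consequently each of
$$\mathbb E\Delta,\qquad\mathbb E\Delta^2,\qquad\mathbb E\|b(\xi_0)\|,\qquad\mathbb E\|b(\xi_0)\|^2$$
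is at most $J$.

Put $R_t=\|g(\xi_t)-h(\zeta_t)\|$. Then $R_t\le\operatorname{diam}\mathcal C_{\xi_t}\le2$, and $\mathbb ER_1^2=\mathbb ER_0^2$ by stationarity. Apply (2) to $g(\xi_1)-h(\zeta_0)$, conditionally on $(\xi_0,\zeta_0)$:
$$\begin{aligned}\kappa\,\mathbb E\|g(\xi_1)-Qg(\xi_0)\|^2&\le\mathbb E\|g(\xi_1)-h(\zeta_0)\|^2-\mathbb E\|Qg(\xi_0)-h(\zeta_0)\|^2\\&\le\mathbb E(R_1+\Delta)^2-\mathbb E\big(R_0^2-4\|b(\xi_0)\|\big)\\&\le9J.\end{aligned}$$
Hence $\mathbb E\|g(\xi_1)-g(\xi_0)\|^2\le(18/\kappa+2)J\le K^2\mathcal E$, which is (8). ∎

## 7. Case (a) of Theorem 2, and Theorem 3

Let $X$ be 2-smooth.

**2-convex targets.** Renorm $Z$ to satisfy (2). We use induction on the least cardinality $\mu$ of a set with dense linear span in $Z$. The finite case follows from (b). For infinite $\mu$, well-order such a set in order type $\mu$. The closed spans $Z_\alpha$ of its proper initial segments increase and have dense union. The induction hypothesis applies to each $Z_\alpha$.

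Let $\operatorname{Lip}f\le1/5$. Let $\alpha(x)$ be the least $\alpha$ with $\operatorname{dist}(f(x),Z_\alpha)<2/5$, and choose $h(x)\in Z_{\alpha(x)}$ within $2/5$ of $f(x)$. Then
$$\|h(x)-h(y)\|\le\tfrac45+\tfrac15\|x-y\|\le\max\{1,\|x-y\|\}.$$
The $K$-Lipschitz map $g$ given by Theorem 10 satisfies $\|g-f\|_\infty\le3/5$.

The open sets $U_\beta=\{x:\operatorname{dist}(f(x),Z_\beta)<1/5\}$ cover $X$. If $x\in U_\beta$ and $\|y-x\|\le1$, then $\alpha(y)\le\beta$. Hence $g(U_\beta)\subset Z_\beta$. By radial retraction, $g$ agrees near each point with a Lipschitz map from $X$ into some $Z_\beta$. The induction hypothesis and (S3) give $g\in\mathcal S$.

Apply this to $x\mapsto f(\varepsilon x)/\varepsilon$ and rescale. We obtain $K$-Lipschitz members of $\mathcal S$ within $\varepsilon$ of $f$. By (S1), $f\in\mathcal S$.

**$L_1$ targets.** We factor through Hilbert space by means of cuts. For this device see [N], where Ball's problem for $L_1$ is solved, and [CWX, O]. We claim no novelty for property (E) here, but we prove it along with the smooth approximation.

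We may take $Z=L_1(\Omega)$, where $\Omega$ is a disjoint union of finite measure spaces. Put $H=L_2(\Omega\times\mathbb R)$ and $\phi(s)=s-\sin(2\pi s)/(2\pi)$. Define $j:Z\to H$ and $G:H\to Z$ by
$$j(z)(\omega,t)=\mathbf 1_{\{0<t<z(\omega)\}}-\mathbf 1_{\{z(\omega)<t<0\}},\qquad G(u)(\omega)=\int_{\mathbb R}\phi(u(\omega,t))\,dt.$$
The function $\phi$ fixes the integers, and $|\phi'(s)|\le2\pi|s-k|$ for every integer $k$. So $G$ is well defined and $G\circ j=\mathrm{id}$. Also $\|j(z)-j(z')\|_2^2=\|z-z'\|_1$. Since $j(z)$ is integer-valued, Cauchy–Schwarz gives
$$\|G(u)-G(u')\|_1\le2\pi\|u-u'\|_2\big(\|u-j(z)\|_2+\|u'-j(z)\|_2\big) \tag{10}$$
for every $z\in Z$. In particular, $G$ is Lipschitz on bounded sets.

Let $A\subset X$ be closed and nonempty, and let $f:A\to Z$ be 1-Lipschitz. Let $N$ be a maximal 1-separated subset of $A$. Then $j\circ f$ is 1-Lipschitz on $N$. By (F5) it extends from $N$ to a $K_1$-Lipschitz map $m:X\to H$, where $K_1$ depends only on $X$ and $H$. Put $g=G\circ m$ and $C=20\pi K_1^2+1$.

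By (10) with $z=f(a)$, the map $g$ is $(C-1)$-Lipschitz on $B(a,5)$ for each $a\in N$. Moreover $g=f$ on $N$. So $g$ is locally $C$-Lipschitz on $\{\operatorname{dist}(\cdot,A)<4\}$, and $\|g-f\|\le C$ on $A$. Rescaling by $2^k$ and applying Lemma 4 proves (E).

Now take $A=X$. Then $g$ is $C$-Lipschitz, and $m\in\mathcal S(X,H)$ by the 2-convex case. On each ball, $G$ agrees with a globally Lipschitz map. So $g\in\mathcal S$ by (S2) and (S3). Rescaling and (S1) give $f\in\mathcal S$. This completes the proof of Theorem 2. ∎

**Proof of Theorem 3.** Theorem 2 gives (A) in all three cases. By Theorem 1, (W) is therefore equivalent to (E), and (W) implies that every jet extends. Property (E) holds in case (a) by (F5) and the preceding argument. In case (b) it holds by coordinatewise extension into $\ell_\infty(\Gamma)$, followed by a retraction onto $Z$.

In the formula, the inequality $\ge$ is clear. Conversely, let $L$ exceed the right side. Then $f$ has an extension to $X$ with Lipschitz constant less than $L$. By Theorem 2, this extension is a uniform limit of $L$-Lipschitz $C^1$ maps. Proposition 5 now gives an $(L+\varepsilon)$-Lipschitz extension of the jet for every $\varepsilon>0$. ∎
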